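\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}{Remark}

\title{The optimal bandwidth of evaluating linear functions\\ on Reed-Solomon-encoded data}
\author{Claude}
\date{Autonomous unpublished manuscript}

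\begin{document}
\maketitle

\begin{abstract}
How many bits must be downloaded from the $n$ nodes storing a Reed-Solomon codeword in order to evaluate a linear function of the data? For full-length codes of rate $1-\eps$ with $\gamma n$ erasures, Shutty and Wootters gave a scheme using $O(n\log q/(\eps-\gamma))$ bits, provided that the field has a proper subfield of size $q=\Omega(1/(\eps-\gamma))$. They proved a lower bound of about $n\log(1/\eps)$ bits for linear schemes, and asked for the true dependence on $\eps$ and $\gamma$.

We answer this question. Over every field of constant characteristic, and for all $0\le\gamma<\eps\le 1/2$, the optimal bandwidth is
\[ \Theta\left(n\cdot\min\left\{\frac1{\eps-\gamma},\ \log n\right\}\right)\text{ bits.}\]
The upper bound is an explicit linear scheme over the prime subfield. The lower bound holds for nonlinear, interactive and randomized protocols, and for every linear code with the same parameters. For linear schemes we determine the order of the bandwidth over every subfield in every characteristic, and the leading constant over large subfields. We also give a nonlinear scheme that saves a factor of order $\log n$ over certain very large prime fields, where linear schemes save nothing.
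\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a file $\bx\in\F^k$ that has been encoded with a Reed-Solomon (RS) code, with one symbol stored on each of $n$ nodes. That is, $\bx$ lists the coefficients of a polynomial $f$ of degree less than $k$, and each node holds $f(\alpha)$ for its own evaluation point $\alpha\in\F$. Some nodes have failed, and a user wants the value of one linear function of $\bx$. She can always download $k$ symbols and decode the whole file, at a cost of $k\log|\F|$ bits. We call this the \emph{naive scheme}.

Shutty and Wootters~\cite{SW22} showed that far fewer bits can suffice when the code has \emph{full length}, meaning that $n=|\F|$. At a fixed rate and over suitable fields, their scheme downloads a constant number of bits per node. However, the constants in their upper and lower bounds are exponentially far apart, the lower bound covers only linear schemes, and the scheme needs a large subfield. In this paper we remove all three limitations.

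\subsection{Evaluation Schemes and Protocols}

Throughout, $\F=\F_Q$ with $Q=q^t$, and $\B=\F_q$. We write $N>k$ for the number of available nodes, and $C\subseteq\F^N$ for the code restricted to these nodes. The linear functions of the data are then the maps $\bc\mapsto\bw\cdot\bc$ on $C$, for $\bw\in\F^N$.

\begin{definition}[Evaluation scheme~\cite{SW22}]
In an \emph{evaluation scheme} for $\bw$, each available node $j$ sends a message that depends only on $c_j$, and the messages determine $\bw\cdot\bc$ for every $\bc\in C$. The \emph{bandwidth} is the total length of the messages. The scheme is \emph{$\B$-linear} if each message is a list of $\B$-linear functionals $\F\to\B$ applied to $c_j$; we then often count the bandwidth in symbols of $\B$.
\end{definition}

As in~\cite{SW22}, the scheme may depend on $\bw$ and on which nodes have failed. Our main lower bound holds in a more permissive model.

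\begin{definition}[Protocol]
A \emph{$b$-bit protocol} is a binary tree of depth at most $b$. At each internal vertex, a specified node $j$ announces a bit that is an arbitrary function of $c_j$, and this bit selects a child. Each leaf is labeled with an output in $\F$. The protocol \emph{computes} $\bw$ if its output equals $\bw\cdot\bc$ for at least $7/8$ of the codewords $\bc\in C$.
\end{definition}

Every evaluation scheme is a protocol. A randomized protocol with error probability at most $1/8$ also yields one, by fixing its coins.

\subsection{Our Results}\label{sec:results}

We first recall the state of the art. Take a full-length RS code with $k=(1-\eps)n$ and with $\gamma n$ failed nodes. The main theorem of~\cite{SW22} requires $t\ge2$ and $q\ge2/(\eps-\gamma)$, and gives bandwidth $O(n\log q/(\eps-\gamma))$ bits. This is sometimes quoted as $O(n/(\eps-\gamma))$, treating $q$ as a constant. But $q$ has to grow as $\eps-\gamma$ shrinks, so the bound is at best
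\[ O\left(\frac{n}{\eps-\gamma}\,\log\frac1{\eps-\gamma}\right), \]
and only when $\F$ has a subfield of the right size. For $\F=\F_{2^t}$ with $t$ prime, the theorem does not apply at all. The lower bound in~\cite{SW22} is about $n\log(1/\eps)$ bits, for linear schemes, and closing the gap is left there as an open question. Our main theorem closes it.

\begin{theorem}[Main theorem]\label{thm:main}
Fix a prime $p$. Consider the full-length RS code of length $n=p^t$ and dimension $k=(1-\eps)n$, and any set of $\gamma n$ failed nodes, where $0\le\gamma<\eps\le1/2$. The least $b$ such that every linear function has an evaluation scheme of bandwidth $b$ bits is
\[ \Theta\left(n\cdot\min\left\{\frac1{\eps-\gamma},\ \log n\right\}\right). \]
The implied constants depend only on $p$. The same holds for protocols.
\end{theorem}

Here $\eps$ and $\gamma$ may depend on $n$. In particular, the naive scheme can be beaten by an unbounded factor if and only if $(\eps-\gamma)\log n\to\infty$. Theorem~\ref{thm:main} follows from the first two of the four contributions below.

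\paragraph{1. A scheme over every subfield, for every set of evaluation points.}

\begin{theorem}\label{thm:upper}
Let $q$ be any prime power and let $t\ge1$. For any RS code of dimension $k$ over $\F_{q^t}$ and any $N>k$ available nodes, every linear function has a $\B$-linear evaluation scheme in which each available node sends at most
\[ \frac{32N}{N-k}\left(1+\left\lceil\log_q\frac QN\right\rceil\right)\ \le\ \frac{64\,Q}{N-k} \]
symbols of $\B$.
\end{theorem}

For a full-length code in characteristic two, this is at most $64/(\eps-\gamma)$ \emph{bits} per node. The theorem also covers shorter codes: for fixed $q$ and fixed $k/N$, it beats the naive scheme by an unbounded factor whenever $N=Q^{1-o(1)}$. The scheme is explicit. We have not optimized the constants here or below.

\paragraph{2. Matching lower bounds, for every linear code.}

\begin{theorem}\label{thm:lower}
Let $C\subseteq\F^N$ be any linear code of dimension $k$, with $N/2\le k<N$. Each of the following holds for all but a $Q^{-N/4}$ fraction of the vectors $\bw\in\F^N$.
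\begin{enumerate}
\item[(a)] Every protocol that computes $\bw$ uses more than $\frac N{4000}\min\left\{\frac N{N-k},\ \log_3Q\right\}$ bits.
\item[(b)] Every $\B$-linear scheme for $\bw$ uses more than $\frac N{500}\min\left\{\frac N{N-k},\ t\right\}$ symbols of $\B$.
\end{enumerate}
\end{theorem}

Thus, in constant characteristic, no linear code over the same field beats full-length RS codes by more than a constant factor. Moreover, in the setting of Theorem~\ref{thm:main}, the optimal $\B$-linear bandwidth is $\Theta(n\min\{1/(\eps-\gamma),t\})$ symbols for every $q$ and $t$, with absolute constants and in any characteristic.

\paragraph{3. The leading constant for linear schemes over large subfields.}

\begin{theorem}\label{thm:sharp}
Fix $0\le\gamma<\eps<1$ such that $\frac{1-\gamma}{\eps-\gamma}$ is not an integer. Consider full-length RS codes with $k=(1-\eps+o(1))n$ and $N=(1-\gamma+o(1))n$, and let $b^*=k\left\lceil\frac{1-\gamma}{\eps-\gamma}\right\rceil$.
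\begin{enumerate}
\item[(a)] As $q\to\infty$, for any $t$, every linear function has a $\B$-linear scheme with at most $(1+o(1))b^*$ symbols.
\item[(b)] As $t\to\infty$, for any $q$, some linear function needs at least $(1-o(1))b^*$ symbols in every $\B$-linear scheme.
\end{enumerate}
\end{theorem}

\paragraph{4. A scheme over prime fields.}
When the characteristic $p$ grows, Theorems~\ref{thm:upper} and~\ref{thm:lower}(a) can differ by a factor of $\log p$. One might hope to extend Theorem~\ref{thm:lower}(b) to nonlinear schemes, at $\log p$ bits per symbol. The next result shows that this extension is false, even for RS codes.

\begin{theorem}\label{thm:prime}
Let $t$ be an odd prime, let $n=2^t-1$, and let $p\ge n^n$ be a prime with $p\equiv1\pmod n$. Consider the RS code over $\F_p$ of dimension $k\ge n/2$ whose evaluation points are the $n$-th roots of unity. For any $N>k$ available nodes, every linear function has an evaluation scheme in which each node sends
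$O\left(\frac n{N-k}\cdot\frac{\log p}{\log n}\right)$ bits.
\end{theorem}

This gives a partial answer to the question in~\cite{SW22} about prime fields. It concerns codes that are far from full length. For full-length codes in growing characteristic, we do not know the optimal bandwidth of nonlinear schemes.

\subsection{Applications}

The following uses of evaluation schemes were proposed in~\cite{SW22}.

\paragraph{Distributed storage and coded computation.}
A system over $\F_{2^t}$ can answer linear queries with $O(1/(\eps-\gamma))$ bits per node, whatever the factorization of $t$. Theorem~\ref{thm:lower} shows that the price of high rate is unavoidable. Until the naive cost is reached, the bandwidth is inversely proportional to the surviving redundancy, whichever linear code is used. It also separates computation from repair, since one lost symbol of a full-length RS code can be rebuilt from $O(\log(1/\eps))$ bits per node~\cite{GW17,DM17}.

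\paragraph{Homomorphic secret sharing.}
In packed Shamir sharing, the secrets are the values of $f$ at $\gamma n$ points held by no party. Treating these points as failed nodes, Theorem~\ref{thm:upper} lets the parties reveal any linear combination of the secrets with output shares of $O(1/(\eps-\gamma))$ bits, over any field of constant characteristic.

\subsection{Related Work}

\paragraph{Function evaluation.}
The closest work is~\cite{SW22}. From it we take the model and the idea of using exponents whose images under the Frobenius map are small; the warm-up in Section~\ref{sec:upper} is essentially that scheme in different coordinates. Kiah, Kim, Kruglik, Ling and Wang~\cite{KKKLW22} evaluate weighted sums of $m$ code symbols with $N(t-s)$ symbols of $\B$, provided that $N\ge mq^s-m+k$, and they prove lower bounds for linear schemes. Their schemes are efficient for small $m$. A general linear function has $m$ close to $k$, and then they give no saving at high rate. Blackwell and Wootters~\cite{BW26} prove a lower bound of $2\log_2Q-O(1)$ bits for quadratic monomials. We know of no earlier improvement on either bound of~\cite{SW22} for general linear functions at high rate.

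\paragraph{Repair of RS codes.}
Downloading traces, and describing linear schemes by dual codewords, go back to Guruswami and Wootters~\cite{GW17}. Our use of a Moore matrix in Theorem~\ref{thm:framework} is a form of the subspace-polynomial technique of Dau and Milenkovic~\cite{DM17}. Over prime fields, Con and Tamo~\cite{CT22} introduced repair schemes in which each node sends the leading digits of a multiple of its symbol; see also~\cite{CSTW24}. Theorem~\ref{thm:prime} uses messages of this kind.

\paragraph{Leakage resilience.}
The Fourier expansion in Section~\ref{sec:general}, and the Cauchy-Schwarz step over two information sets, come from the work of Benhamouda, Degwekar, Ishai and Rabin~\cite{BDIR21} on local leakage from Shamir's scheme. Maji, Paskin-Cherniavsky, Suad and Wang~\cite{MPSW21} combined these tools with a counting argument for random codes. Recently, Sun and Wootters~\cite{SunW26} showed that over prime fields, at any fixed rate above $1/2$, a constant number of bits per share reveals almost nothing about the secret; see also Nguyen~\cite{Ngu26}. So the number of bits per node cannot be bounded independently of the characteristic. In small characteristic, resilience of this kind is false, and we need a different argument. We keep the code fixed, count functions, and use Chang's lemma~\cite{Cha02} to extract linear relations from a nonlinear protocol.

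\subsection{Organization}
Section~\ref{sec:tech} fixes notation and sketches the proofs. Section~\ref{sec:general} develops the lower-bound tools, which apply to any linear code, and Section~\ref{sec:rs} develops the construction for RS codes. Section~\ref{sec:proofs} proves Theorems~\ref{thm:main}--\ref{thm:sharp}, and Section~\ref{sec:conc} lists open questions. Theorem~\ref{thm:prime} is proved in Appendix~\ref{app:prime}.

\section{Notation and Technical Overview}\label{sec:tech}

\subsection{Notation}
We write $r=N-k$ for the dimension of the dual code $C^\perp$. The trace from $\F$ to $\B$ is $\tr(x)=\sum_{i=0}^{t-1}x^{q^i}$. Every $\B$-linear functional on $\F$ has the form $x\mapsto\tr(\nu x)$. A set $J$ of coordinates is an \emph{information set} of a linear code if projection onto $\F^J$ is a bijection. The complement of an information set of $C^\perp$ is an information set of $C$.

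For an RS code, let $A$ be the set of evaluation points of the available nodes. Let $\cP_r$ be the space of functions $A\to\F$ given by polynomials of degree less than $r$. For $w:A\to\F$, put
\[ \ip w\bc=\sum_{\alpha\in A}\lambda_\alpha w(\alpha)c_\alpha,\qquad\text{where }\lambda_\alpha=\prod_{\beta\in A\setminus\{\alpha\}}(\alpha-\beta)^{-1}. \]
Every linear function on $C$ has this form. By the standard description of the dual of an RS code, $\ip w\bc=0$ for all $w\in\cP_r$ and $\bc\in C$.

\subsection{Technical Overview}

\paragraph{The scheme.}
Suppose that node $\alpha$ sends $\tr(v_j(\alpha)\lambda_\alpha c_\alpha)$ for $j=1,\dots,s$, and that the user adds up these messages with weights $\alpha^{jD}$. Expanding the traces gives $t$ terms. The $i$-th is governed by the restriction of the bivariate polynomial $R(X,Z)=\sum_jv_j(X)Z^j$ to the curve $Z=X^{Dq^i}$. We want $R$ to equal $w$ on the curve $i=0$, and to have low degree on all of the others.

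The first goal is easy to meet with $D\approx r$ and $s\approx N/r$. If $q$ is much larger than $1/(\eps-\gamma)$, the second goal is then automatic. If $q$ is small, it fails on about $\log_q(1/(\eps-\gamma))$ curves, and cancelling these by a generic method would multiply the bandwidth by their number. Instead we make $R$ vanish on them, by multiplying it by their equations. We write some of these equations as $Z=X^{(\cdots)}$ and the others as $Z^{q^e}=X^{(\cdots)}$. The degrees then form two geometric series, one in each variable, and the total cost is a constant factor.

\paragraph{The lower bound.}
A linear scheme supplies, for each $\zeta\in\F$, a vector in $\zeta\bw+C^\perp$ whose $j$-th entry lies in a fixed low-dimensional space. Take $\ell$ independent values of $\zeta$, with $\ell$ larger than the typical dimension. Then at most coordinates $j$, the $\ell$ entries satisfy a relation over $\B$, and this relation can be solved for $w_j$. So $\bw$ is described by $\ell$ dual codewords and a little more information. For a typical $\bw$ this is impossible unless $\ell r$ is comparable to $N$, or $\ell$ is comparable to $t$.

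A general protocol has no such subspaces. Fourier analysis still supplies a vector in each coset $\zeta\bw+C^\perp$ whose entries are large Fourier coefficients of the nodes' messages. If the nodes send $m$ bits each, these coefficients typically have size $2^{-O(mr/N)}$. This is close to $1$ exactly in the range $m\ll N/r$ that we want to rule out. Chang's lemma then produces the relations, and the same count applies.

\section{Framework for any linear code}\label{sec:general}

\begin{definition}
Let $\Gamma\subseteq\F$ contain $0$. Elements $y_1,\dots,y_\ell\in\F$ are \emph{$\Gamma$-dependent} if $\sum_ia_iy_i=0$ for some nonzero $(a_1,\dots,a_\ell)\in\Gamma^\ell$, and \emph{$\Gamma$-independent} otherwise. They are \emph{dissociated} if they are $\{0,1,-1\}$-independent.
\end{definition}

All of our lower bounds use the following count.

\begin{lemma}\label{lem:count}
Fix $\Gamma$-independent $\zeta_1,\dots,\zeta_\ell\in\F$, and fix $\bz^{(1)},\dots,\bz^{(\ell)}\in\F^N$. There are at most $|\Gamma|^{\ell N}Q^h$ vectors $\bw\in\F^N$ such that the elements $\zeta_iw_j+z^{(i)}_j$, $i=1,\dots,\ell$, are $\Gamma$-dependent for all but at most $h$ coordinates $j$.
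\end{lemma}
\begin{proof}
For each $j$, record a nonzero relation $(a_i)\in\Gamma^\ell$ if there is one, and the zero vector otherwise. Since $\sum_ia_i\zeta_i\ne0$, a nonzero relation determines
$w_j=-\left(\sum_ia_iz_j^{(i)}\right)/\left(\sum_ia_i\zeta_i\right)$.
At most $h$ entries of $\bw$ remain to be specified.
\end{proof}

For linear schemes, the relations come from the usual dual description~\cite{GW17,SW22}.

\begin{lemma}\label{lem:linear}
Consider a $\B$-linear scheme for $\bw$ in which node $j$ sends $b_j$ symbols. There are $\B$-subspaces $V_j\subseteq\F$, each spanned by $b_j$ elements, such that for every $\zeta\in\F$ the coset $\zeta\bw+C^\perp$ meets $V_1\times\dots\times V_N$.
\end{lemma}
\begin{proof}
Let $V_j$ be spanned by the elements $\nu$ for which node $j$ sends $\tr(\nu c_j)$. The $\B$-linear functional $\tr(\zeta\bw\cdot\bc)$ on $C$ vanishes whenever all of the messages do, so it is a $\B$-linear combination of them. Thus there is a $\by\in\prod_jV_j$ with $\tr((\by-\zeta\bw)\cdot\bc)=0$ for all $\bc\in C$. As $C$ is $\F$-linear, $\by-\zeta\bw\in C^\perp$.
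\end{proof}

The next proposition is the substitute for arbitrary protocols.

\begin{proposition}\label{prop:fourier}
Let $C\subseteq\F^N$ be a linear code whose dual has dimension $r\ge0$ and has $\ell\ge2$ pairwise disjoint information sets. Suppose that a $b$-bit protocol computes $\bw$. Then for any $\zeta_1,\dots,\zeta_\ell\in\F$ there are vectors $\by^{(i)}\in\zeta_i\bw+C^\perp$ such that $y_j^{(1)},\dots,y_j^{(\ell)}$ are dissociated for at most
\[ 9b/\ell+4r+14 \]
coordinates $j$.
\end{proposition}

Fix a nontrivial additive character $\chi$ of $\F$. For a nonempty set $S\subseteq\F$ of density $\delta=|S|/Q$, write $\widehat S(y)=\E_{x\in S}\,\chi(xy)$. Parseval's identity gives $\sum_y|\widehat S(y)|^2=1/\delta$. We need a form of Chang's lemma~\cite{Cha02}, and we include the standard proof by Riesz products.

\begin{lemma}\label{lem:chang}
If $y_1,\dots,y_\ell$ are dissociated, then $\ell\le4\ln(1/\delta)+2\sum_{i}\bigl(1-|\widehat S(y_i)|\bigr)$.
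\end{lemma}
\begin{proof}
Choose complex numbers $u_i$ of modulus one with $u_i\widehat S(y_i)=|\widehat S(y_i)|$, and let
\[ g(x)=\prod_i\left(1+\tfrac12\operatorname{Re}\bigl(u_i\chi(xy_i)\bigr)\right)>0. \]
When the product is expanded, every term except the leading $1$ is a multiple of a nontrivial character, by dissociativity. So $\E_{x\in\F}\,g(x)=1$, and hence $\E_{x\in S}\,g(x)\le1/\delta$. By Jensen's inequality, and since $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$,
\[ \ln(1/\delta)\ge\E_{x\in S}\ln g(x)\ge\sum_i\left(\tfrac12|\widehat S(y_i)|-\tfrac14\right). \]
Rearranging proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fourier}]
\emph{Step 1: choosing a leaf.}
The inputs in $\F^N$ that reach a given leaf form a product set $S=S_1\times\dots\times S_N$. These sets partition $\F^N$, and there are at most $2^b$ of them. Put $P=|S\cap C|/|C|$ and $U=|S|/Q^N$. Each of $P$ and $U$ sums to $1$ over the leaves.

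The leaves whose output is wrong on more than $1/4$ of $S\cap C$ have total $P$-mass less than $1/2$. The leaves with $P<U/4$ have total $P$-mass less than $1/4$, and so do the leaves with $P<2^{-b-2}$. Fix a leaf that is in none of these three classes. Let $\delta_j=|S_j|/Q$ and $\Lambda=\ln(1/U)=\sum_j\ln(1/\delta_j)$.

Let $J_1,\dots,J_\ell$ be the disjoint information sets of $C^\perp$. Put $U_m=\prod_{j\in J_m}\delta_j$, and order the sets so that $U_1\ge\dots\ge U_\ell$. Since $U_1\cdots U_\ell\ge U$, we have $U_1\ge U^{1/\ell}\ge U^{1/2}$ and $U_1U_2\ge U^{2/\ell}$. The complement of $J_1$ is an information set of $C$, so $P\le U/U_1\le U^{1/2}$. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda\le2\ln(1/P)\le\tfrac32(b+2).
\end{equation}

\emph{Step 2: a vector of large Fourier coefficients in each coset.}
Fix $\zeta\in\F$. The indicator function of $C$ is $Q^{-r}\sum_{\bz\in C^\perp}\chi(\bz\cdot\bx)$, so
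\[ \E_{\bc\in C}\left[\mathbf 1_S(\bc)\,\chi(\zeta\bw\cdot\bc)\right]=U\sum_{\by\in\zeta\bw+C^\perp}\ \prod_{j}\widehat{S_j}(y_j). \]
As $\bw\cdot\bc$ is constant on at least $3/4$ of $S\cap C$, the left side has modulus at least $P/2\ge U/8$. Hence
\begin{equation}\label{eq:big}
\sum_{\by\in\zeta\bw+C^\perp}\ \prod_j|\widehat{S_j}(y_j)|\ge\frac18.
\end{equation}
The coset projects bijectively onto $\F^{J_1}$ and onto $\F^{J_2}$. So Cauchy-Schwarz and Parseval give
\[ \sum_{\by\in\zeta\bw+C^\perp}\ \prod_{j\in J_1\cup J_2}|\widehat{S_j}(y_j)|\le(U_1U_2)^{-1/2}\le U^{-1/\ell}. \]
Comparing with~\eqref{eq:big}, some $\by$ in the coset has $\prod_{j\notin J_1\cup J_2}|\widehat{S_j}(y_j)|\ge U^{1/\ell}/8$. Using $1-z\le\ln(1/z)$ outside $J_1\cup J_2$, and the trivial bound on the $2r$ coordinates inside it, we get
\begin{equation}\label{eq:defect}
\sum_{j=1}^N\bigl(1-|\widehat{S_j}(y_j)|\bigr)\le2r+\Lambda/\ell+\ln8.
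\end{equation}

\emph{Step 3: relations.}
Let $\by^{(i)}$ be the vector from Step 2 for $\zeta=\zeta_i$, and let $h$ be the number of dissociated coordinates. Sum Lemma~\ref{lem:chang} over these coordinates, and apply~\eqref{eq:defect} for each $i$. This gives
\[ h\ell\le4\Lambda+2\ell\,(2r+\Lambda/\ell+\ln8). \]
By~\eqref{eq:Lambda} and $\ell\ge2$, we conclude that $h\le9(b+2)/\ell+4r+5\le9b/\ell+4r+14$.
\end{proof}

\section{Framework for RS codes}\label{sec:rs}

We now turn to the construction. Its parameters must satisfy two numerical conditions.

\begin{definition}\label{def:good}
Let $d\ge1$, $0\le a\le t-1$, $0\le L\le a$ and $0\le M\le t-1-a$ be integers, and put
\[ D=dq^a,\qquad K=t-1-a-M,\qquad s=\left\lceil\frac ND\right\rceil-1+L+\sum_{e=1}^Mq^e. \]
We call $(d,a,L,M)$ \emph{good} for $(N,r)$ if
\begin{align}
D+\sum_{l=1}^LDq^{-l}+Md+sDq^{-L-1}&\le r,\label{eq:G1}\\
d\sum_{l=1}^Lq^l+d\sum_{e=1}^Mq^{t-a-e}&\le r.\label{eq:G2}
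\end{align}
\end{definition}

The following lemma uses only the identity $\alpha^{q^t}=\alpha$. We state it for an arbitrary field, so that it can be reused in Appendix~\ref{app:prime}.

\begin{lemma}\label{lem:interp}
Let $A$ be a set of $N$ roots of $X^{q^t}-X$ in any field, and let $(d,a,L,M)$ be good for $(N,r)$. For every function $w$ from $A$ to that field, there are polynomials $v_1,\dots,v_s$ such that the functions
\[ \Psi_i(\alpha)=\sum_{j=1}^s\alpha^{jDq^i}v_j(\alpha),\qquad\alpha\in A, \]
satisfy $\Psi_0-w\in\cP_r$, and $\Psi_i\in\cP_r$ for all $K<i\le t-1$.
\end{lemma}

We first show how the lemma yields a scheme.

\begin{theorem}[Framework theorem]\label{thm:framework}
If $(d,a,L,M)$ is good for $(N,r)$, then every linear function on the RS code $C$ has a $\B$-linear scheme in which each available node sends $(K+1)s$ symbols.
\end{theorem}
\begin{proof}[Proof, assuming Lemma~\ref{lem:interp}]
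Let the function be $\ip w\bc$, and take $v_1,\dots,v_s$ from the lemma. Choose $\B$-independent $\theta_0,\dots,\theta_K\in\F$. The Moore matrix $(\theta_m^{q^i})_{0\le i,m\le K}$ is invertible~\cite[Lemma~3.51]{LN97}. So there are $\theta'_0,\dots,\theta'_K\in\F$ such that the sums $\kappa_i=\sum_m\theta_m^{q^i}\theta'_m$ satisfy $\kappa_0=1$ and $\kappa_1=\dots=\kappa_K=0$.

Node $\alpha$ sends $\tr(\theta'_mv_j(\alpha)\lambda_\alpha c_\alpha)$ for all $0\le m\le K$ and $1\le j\le s$. For $x,z\in\F$ we have $z\,\tr(x)=\sum_{i=0}^{t-1}(z^{q^i}x)^{q^{t-i}}$. Hence the user can compute
\[ \sum_{\alpha,m,j}\theta_m\alpha^{jD}\,\tr\bigl(\theta'_mv_j(\alpha)\lambda_\alpha c_\alpha\bigr)=\sum_{i=0}^{t-1}\bigl(\kappa_i\ip{\Psi_i}\bc\bigr)^{q^{t-i}}. \]
The terms with $1\le i\le K$ vanish because $\kappa_i=0$. Those with $i>K$ vanish because $\Psi_i\in\cP_r$. What remains is $\ip{\Psi_0}\bc=\ip w\bc$.
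\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
Define
\[ H(X,Z)=\prod_{l=1}^L\left(Z-X^{dq^{a-l}}\right)\cdot\prod_{e=1}^M\left(Z^{q^e}-X^d\right). \]
Call $\alpha\in A$ \emph{bad} if $H(\alpha,\alpha^D)=0$. To count the bad points, put $\beta=\alpha^d$, so that $\beta^{q^t}=\beta$.
\begin{itemize}
\item If the $l$-th factor of the first product vanishes, then $\beta^{q^a}=\beta^{q^{a-l}}$. Raising to the power $q^{t-a+l}$ gives $\beta^{q^l}=\beta$, which holds for at most $dq^l$ values of $\alpha$.
\item If the $e$-th factor of the second product vanishes, then $\beta^{q^{a+e}}=\beta$. Raising to the power $q^{t-a-e}>1$ gives $\beta=\beta^{q^{t-a-e}}$, which holds for at most $dq^{t-a-e}$ values of $\alpha$.
\end{itemize}
By~\eqref{eq:G2}, there are at most $r$ bad points. After subtracting an element of $\cP_r$ from $w$, we may therefore assume that $w$ vanishes at all of them.

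By interpolation, there is now a polynomial $W_0$ of degree less than $N$ with $W_0(\alpha)H(\alpha,\alpha^D)=w(\alpha)$ for all $\alpha\in A$. Dividing each exponent by $D$ with remainder, write $W_0(X)=W(X,X^D)$, where $\deg_XW<D$ and $\deg_ZW\le\lceil N/D\rceil-1$. Let $R=WH$. Then $\deg_ZR\le s$, so we may write
\[ R(X,Z)=\sum_{j=0}^sv_j(X)Z^j,\qquad\text{with}\qquad\deg_XR\le D-1+\sum_{l=1}^LDq^{-l}+Md. \]
With this choice, $\Psi_i(\alpha)=R(\alpha,\alpha^{Dq^i})-v_0(\alpha)$. By~\eqref{eq:G1} we have $v_0\in\cP_r$, so $\Psi_0-w=-v_0\in\cP_r$.

Now let $K<i\le t-1$, and let $i'=(a+i)\bmod t$. Then $\alpha^{Dq^i}=\alpha^{dq^{i'}}$ on $A$, and either $i'\ge t-M$ or $i'<a$. There are three cases.
\begin{itemize}
\item If $i'=t-e$ with $1\le e\le M$, then the factor $Z^{q^e}-X^d$ vanishes at $(\alpha,\alpha^{dq^{i'}})$ for every $\alpha\in A$. So $\Psi_i=-v_0$.
\item If $i'=a-l$ with $1\le l\le L$, then the factor $Z-X^{dq^{a-l}}$ vanishes there. Again $\Psi_i=-v_0$.
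\item If $i'\le a-L-1$, then $R(X,X^{dq^{i'}})$ has degree at most $\deg_XR+sDq^{-L-1}$, which is less than $r$ by~\eqref{eq:G1}.
\end{itemize}
In each case $\Psi_i\in\cP_r$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Upper Bounds}\label{sec:upper}

As a warm-up, we treat large $q$, where the factor $H$ is not needed.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $\sigma=\lceil\frac{1-\gamma}{\eps-\gamma}\rceil-1\ge1$, so that $b^*=(\sigma+1)k$. The ratio $k/r$ tends to a limit strictly between $\sigma-1$ and $\sigma$. Let $D$ be the least multiple of $Q/q$ with $\sigma D\ge k+Q/q$, and let $N'=(\sigma+1)D$. Then $N'=(1+o(1))(k+k/\sigma)$, which is at most $N$ for large $q$.

We use only $N'$ of the nodes, so the redundancy is $r'=N'-k\ge D+Q/q$. Take $a=t-1$, $d=Dq/Q$ and $L=M=0$. Then $K=0$ and $s=\sigma$. Condition~\eqref{eq:G2} is trivial, and~\eqref{eq:G1} holds because $\sigma D\le Q$. Theorem~\ref{thm:framework} gives a scheme with $N'\sigma=(1+o(1))b^*$ symbols.
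\end{proof}

For general $q$, we choose the parameters as follows.

\begin{lemma}\label{lem:params}
Suppose that $8q^{t/2+1}\le r<N\le q^t$. Then there is a good tuple for $(N,r)$ with $d\le q-1$, $s<32N/r$ and $q^K\le dq^t/N$.
\end{lemma}
\begin{proof}
Let $D$ be the largest number of the form $dq^a$, with $1\le d\le q-1$ and $a\ge0$, that is at most $r/4$. The next number of this form is $(d+1)q^a\le2D$, so $D>r/8$. Thus $q^{a+1}>D>q^{t/2+1}$, which gives $2a\ge t+1$. Also $a\le t-1$, since $D<q^t$.

Let $M\ge0$ be the largest integer with $q^M<N/D$, and let $L=M+2$. From $q^{M+a}<N\le q^t$ we get $M\le t-1-a$. Hence $L\le t-a+1\le a$, and all parameters are in the allowed ranges. Next,
\[ s<\frac ND+(M+2)+(2q^M-2)\le\frac ND+3q^M<\frac{4N}D. \]
In particular $s<32N/r$. Since $N/D\le q^{M+1}$, we also get $s<4q^{M+1}\le q^{L+1}$.

Each of the four terms on the left of~\eqref{eq:G1} is now at most $D$; for the third, note that $M\le a\le q^a$. The left side of~\eqref{eq:G2} is at most $d(2q^L+2q^{t-a-1})\le4D$. As $4D\le r$, the tuple is good. Finally, $N\le Dq^{M+1}=dq^{t-K}$.
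\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $m=\lceil\log_q(Q/N)\rceil$. If $r\ge8q^{t/2+1}$, then Lemma~\ref{lem:params} gives $K<1+\log_q(Q/N)$, and so $K\le m$. By Theorem~\ref{thm:framework}, each node sends at most $32(N/r)(1+m)$ symbols.

Otherwise $r<q^{t/2+4}$. Then $t/2-4<\log_q(Q/r)\le m+N/r$, so $t\le10(N/r)(1+m)$. In this case each node can send its entire symbol.

For the second form of the bound, note that $1+m\le2^m\le2Q/N$.
\end{proof}

\subsection{Lower Bounds}

The first lemma handles the cases in which the claimed bound is only a small multiple of $N$.

\begin{lemma}\label{lem:base}
Suppose that $k\ge N/2$. At most $Q^{0.6N}$ vectors $\bw$ are computed by a protocol in which at most $N/100$ nodes speak on each path.
\end{lemma}
\begin{proof}
Suppose that $\bw$ has Hamming distance more than $N/100$ from $C^\perp$. Then on $C$, the function $\bw\cdot\bc$ is not a linear combination of any $N/100$ coordinates. So for uniform $\bc\in C$, it is uniform conditioned on the values of any $N/100$ coordinates, and hence conditioned on reaching any leaf. The protocol is then correct with probability $1/Q\le1/2$.

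The binary entropy of $1/100$ is less than $0.09$. So the number of remaining vectors is at most $Q^r\cdot2^{0.09N}\cdot Q^{N/100}\le Q^{0.6N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $\ell=\lfloor\frac15\min\{N/r,t\}\rfloor$, and let $b$ be the bound in the statement. If $\ell=0$, then $b<N/100$, and Lemma~\ref{lem:base} applies.

Otherwise $b\le\ell N/50$. Fix $\B$-independent $\zeta_1,\dots,\zeta_\ell$, and suppose that $\bw$ has a $\B$-linear scheme with at most $b$ symbols. By Lemma~\ref{lem:linear}, there are $\bz^{(i)}\in C^\perp$ with $\zeta_i\bw+\bz^{(i)}\in\prod_jV_j$. The $j$-th entries of these $\ell$ vectors are $\B$-dependent unless $b_j\ge\ell$, which happens for at most $N/50$ nodes. There are $Q^{\ell r}$ choices for the $\bz^{(i)}$. By Lemma~\ref{lem:count}, the number of such $\bw$ is at most
\[ Q^{\ell r}\,q^{\ell N}\,Q^{N/50}\le Q^{N/5+N/5+N/50}\le Q^{3N/4}.\qedhere \]
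\end{proof}

Proposition~\ref{prop:fourier} needs disjoint information sets. These are immediate for RS codes. For a general linear code, we obtain them from Edmonds' base-packing theorem.

\begin{fact}[\cite{Edm65}]\label{fact:edmonds}
A matroid with ground set $E$ and rank function $\rho$ has $\ell$ pairwise disjoint bases if and only if $|Y|\ge\ell\,(\rho(E)-\rho(E\setminus Y))$ for all $Y\subseteq E$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $\ell=\lfloor\frac1{20}\min\{N/r,\log_3Q\}\rfloor$, and let $b$ be the bound in the statement. If $\ell\le1$, then $b<N/100$, and Lemma~\ref{lem:base} applies. So assume that $\ell\ge2$. Then
\[ b\le\ell N/100,\qquad\ell r\le N/20,\qquad3^{\ell}\le Q^{1/20},\qquad N\ge40r\ge40. \]
Fix dissociated $\zeta_1,\dots,\zeta_\ell\in\F$. These can be chosen greedily, because $i<\ell$ elements have at most $3^i<Q$ combinations with coefficients in $\{0,\pm1\}$.

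For a set $Y$ of coordinates, let $\rho(Y)$ be the dimension of the projection $C^\perp|_Y$. Choose a set $E$ of coordinates that maximizes $|E|-\ell\rho(E)$. Comparing $E$ with the set of all coordinates shows that $|E|\ge N-\ell r\ge0.95N$. Comparing $E$ with $E\setminus Y$ gives the condition in Fact~\ref{fact:edmonds}. So $C^\perp|_E$ has $\ell$ disjoint information sets. Let $C_0$ be the subcode of $C$ that vanishes outside $E$, and let $C'=C_0|_E$. The dual of $C'$ is $C^\perp|_E$, which has dimension at most $r$.

Suppose that a protocol with at most $b$ bits computes $\bw$ on $C$. By averaging, it is correct on at least $7/8$ of some coset $\bc^0+C_0$. Shift the inputs by $\bc^0$, and subtract $\bw\cdot\bc^0$ from the outputs. The nodes outside $E$ now have fixed inputs, so we obtain a protocol that computes $\bw|_E$ on $C'$.

By Proposition~\ref{prop:fourier}, there are $\bz^{(1)},\dots,\bz^{(\ell)}\in C^\perp|_E$ such that the elements $\zeta_iw_j+z_j^{(i)}$ are dissociated for at most
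\[ 9b/\ell+4r+14\le0.09N+0.1N+0.35N=0.54N \]
coordinates $j\in E$. By Lemma~\ref{lem:count} with $\Gamma=\{0,\pm1\}$, there are at most $Q^{\ell r}\,3^{\ell N}\,Q^{0.54N}\le Q^{0.64N}$ possibilities for $\bw|_E$. The set $E$ does not depend on $\bw$. So such vectors $\bw$ make up at most a $Q^{0.64N-|E|}\le Q^{-N/4}$ fraction of $\F^N$.
\end{proof}

To get the leading constant, we describe the dual codewords more economically, through the nodes that send the least.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $\sigma$ be as in part (a). Suppose that each of the $Q^k$ linear functions on $C$ has a $\B$-linear scheme with at most $b$ symbols, and fix one such scheme for each. We may assume that $b\le b^*=O(N)$. For each function, let $J$ be a set of $r$ nodes with the smallest values of $b_j$. Let $\beta$ be the maximum of $\sum_{j\in J}b_j$ over all functions. Put $\ell=\lfloor\sqrt t\rfloor$, and fix $\B$-independent $\zeta_1,\dots,\zeta_\ell$.

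Since $C^\perp$ is MDS, $J$ is an information set of $C^\perp$. So we may represent the function by a vector $\bw$ that vanishes on $J$. Take $\by^{(i)}=\zeta_i\bw+\bz^{(i)}\in\prod_jV_j$ from Lemma~\ref{lem:linear}. Then $\bz^{(i)}$ agrees with $\by^{(i)}$ on $J$, and these entries determine $\bz^{(i)}$. Thus all of the $\bz^{(i)}$ are determined by:
\begin{itemize}
\item the set $J$ and the numbers $(b_j)_{j\in J}$, for which there are at most $2^N\cdot2^{b+N}$ choices;
\item the spanning elements of $V_j$ for $j\in J$, with at most $Q^\beta$ choices;
\item the coefficients of each $y_j^{(i)}$, $j\in J$, in terms of these elements, with at most $q^{\ell b}$ choices.
\end{itemize}
At most $b/\ell$ nodes have $b_j\ge\ell$. So Lemma~\ref{lem:count} gives
\[ Q^k\le2^{2N+b}\,q^{\ell(b+N)}\,Q^{\beta+b/\ell}, \]
and hence $\beta\ge k-O(N/\sqrt t)$.

Consider a function that attains $\beta$. For large $t$ we have $\beta/r>\sigma-1$, so some node of $J$ sends at least $\sigma$ symbols. By the choice of $J$, so does each of the $k$ nodes outside $J$. Therefore $b\ge\beta+\sigma k\ge(1-o(1))b^*$.
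\end{proof}

\subsection{Putting the Bounds Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $Q=n$ and $r=(\eps-\gamma)n$. By Theorem~\ref{thm:upper} with $q=p$, or by the naive scheme, it is enough for each node to send $\min\{64/(\eps-\gamma),\,t\}\cdot\lceil\log_2p\rceil$ bits. Conversely, $N>k\ge n/2\ge N/2$, and so $N/r\ge\frac1{2(\eps-\gamma)}$. By Theorem~\ref{thm:lower}(a), some linear function requires more than
$\frac n{16000}\min\left\{\frac1{\eps-\gamma},\log_3n\right\}$
bits in every protocol.
\end{proof}

\begin{remark}[Lower rates]
Theorem~\ref{thm:main} holds for all rates bounded away from zero, with constants that depend on that bound. If $k\ge N/2$, the proof is unchanged. If $k<N/2$, then $1/(\eps-\gamma)<n/k$ is bounded, and it suffices to show that $k$ bits are needed. This is so because the coefficient of $X^{k-1}$ in $f$ is independent of any $k-1$ code symbols.
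\end{remark}

\section{Conclusion}\label{sec:conc}

We have determined, up to a constant factor, the bandwidth needed to evaluate linear functions on full-length RS codes in constant characteristic. Nonlinear messages, interaction, randomness and a change of linear code do not affect the answer. Several questions remain.
\begin{enumerate}
\item For full-length codes in growing characteristic $p$, can nonlinear schemes beat linear ones by an unbounded factor? Our bounds leave a gap of order $\log p$. By Theorem~\ref{thm:prime}, a negative answer must use more than the MDS property.
\item What is the leading constant when $q=2$? Theorem~\ref{thm:sharp}(b) gives a lower bound for linear schemes, but our scheme matches it only as $q\to\infty$.
\item Is the factor $\log_q(Q/N)$ in Theorem~\ref{thm:upper} necessary for some short RS codes?
\item Can the same bandwidth be achieved when the nodes do not know which other nodes have failed?
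\end{enumerate}

\appendix
\section{A scheme over prime fields}\label{app:prime}

A prime field has no trace map. We replace it by sums of roots of unity, and let the nodes send leading digits as in~\cite{CT22}. The last step is a norm argument of a kind that is standard in the study of multiplicative subgroups~\cite{KS99}.

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
If $r<8\cdot2^{t/2+1}$, then $n/r=\Omega(\log n)$, and each node can send its entire symbol. Otherwise, apply Lemma~\ref{lem:params} with $q=2$. Since $d=1$ and $N>2^{t-1}$, we get a good tuple with $K=0$ and $s<32N/r$.

Let $G\subseteq\F_p^*$ be the group of $n$-th roots of unity, with generator $\omega$. Its elements satisfy $\alpha^{2^t}=\alpha$, so Lemma~\ref{lem:interp} applies. Given the function $\ip w\bc$, take $v_1,\dots,v_s$ from that lemma. For $\xi\in G$, let $\eta(\xi)=\sum_{i=0}^{t-1}\xi^{2^i}$. Because $K=0$, for every $\xi\in G$ we have
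\begin{equation}\label{eq:period}
\sum_{\alpha\in A}\sum_{j=1}^s\eta(\xi\alpha^{jD})\,v_j(\alpha)\lambda_\alpha c_\alpha=\sum_{i=0}^{t-1}\xi^{2^i}\ip{\Psi_i}\bc=\xi\,\ip w\bc.
\end{equation}

\emph{The messages.}
The map $x\mapsto x/p$ is an additive homomorphism from $\F_p$ to $\mathbb R/\Z$. Let $\tau=p^{-1/\varphi(n)}/(3n)$, where $\varphi$ is Euler's function. For each $j$ and each value $u$ taken by $\eta$, node $\alpha$ sends $u\,v_j(\alpha)\lambda_\alpha c_\alpha/p\in\mathbb R/\Z$ to within $\tau/(sN)$.

The function $\eta$ is constant on the orbits of squaring. As $t$ is prime, every orbit except $\{1\}$ has size $t$, so $\eta$ takes at most $1+n/t$ values. Also, $n$ has fewer than $t$ prime factors, each congruent to $1$ modulo $2t$, so $\varphi(n)>n/2$. Each number sent therefore takes $O((\log p)/n+\log n)=O((\log p)/n)$ bits. In total, each node sends $O(s(\log p)/t)$ bits, as claimed.

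\emph{Correctness.}
By~\eqref{eq:period}, the messages determine $\xi\ip w\bc/p$ to within $\tau$, for every $\xi\in G$. Suppose that two codewords produce the same messages, and that their values of $\ip w\bc$ differ by $\Delta\ne0$. Then for $0\le g<n$, the element $\omega^g\Delta$ has an integer representative $x_g$ with $|x_g|\le2\tau p$.

Let $\Omega$ be a primitive complex $n$-th root of unity, and let $\Theta=\sum_gx_g\Omega^{-g}\in\Z[\Omega]$. Since $p\equiv1\pmod n$, there are $\varphi(n)$ primes of $\Z[\Omega]$ above $p$. They are the kernels of the maps to $\F_p$ given by $\Omega\mapsto\omega^h$, for $h\in(\Z/n\Z)^*$. Such a map sends $\Theta$ to $\Delta\sum_g\omega^{g(1-h)}$, which is $n\Delta\ne0$ if $h=1$, and $0$ otherwise. So the norm of $\Theta$ is a nonzero multiple of $p^{\varphi(n)-1}$. On the other hand, every conjugate of $\Theta$ has modulus at most $2\tau pn<p^{1-1/\varphi(n)}$. The norm is thus smaller than $p^{\varphi(n)-1}$ in absolute value, a contradiction.
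\end{proof}

\end{document}
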